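\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tk}{Tk}
\DeclareMathOperator*{\colim}{colim}
\def\vP{\vec{P}}
\def\vN{\vec{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\bc{\mathbf{c}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}

\title[Homeomorphism types of spaces of directed paths]{Homeomorphism types of spaces of directed paths on pre-cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ziemia\'nski described the homotopy type of the space of directed paths between two vertices of a pre-cubical set in terms of cube chains. We determine its homeomorphism type. For every countable pre-cubical set and any two points of its realization, the space of non-constant directed paths is naturally homeomorphic to the product of the Hilbert space and the nerve of the category of tracks. With compactly generated topologies, countability can be dropped. Trace spaces have a similar description, which respects concatenation at vertices. Between vertices of a locally finite pre-cubical set, cube chains also give the homeomorphism type of the path space, but they cannot do so naturally, nor without local finiteness. Finally, every compact Hilbert cube manifold is a trace space.
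\end{abstract}

\maketitle

\section{Introduction}

Executions of a Higher Dimensional Automaton are directed paths on the realization $|K|$ of a pre-cubical set $K$. One would therefore like to describe the space $\vP(K)_x^y$ of directed paths from $x$ to $y$ combinatorially. Raussen \cite{R1} showed, under restrictions on $K$, that it has the homotopy type of a CW-complex. Ziemia\'nski \cite{Z1} proved that, for vertices $v,w$ of a finite $K$ with proper non-looping length covering, $\vP(K)_v^w$ is homotopy equivalent to the nerve of the poset of cube chains, naturally up to homotopy. In \cite{Z2} he obtained a weak equivalence with the nerve of a category of cube chains for every $K$. Later work gave another approach to these results \cite{R2}, and versions for other categories of cubes \cite{G1} and for flows \cite{G2}. All these models describe the homotopy type. In this paper we describe the space up to homeomorphism, for arbitrary endpoints, and our homeomorphisms commute strictly with maps of pre-cubical sets.

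A \emph{pre-cubical set}, or \emph{$\square$-set}, $K$ consists of sets $K[n]$ of $n$-cubes and maps $d_i^\varepsilon:K[n]\to K[n-1]$, where $1\leq i\leq n$ and $\varepsilon\in\{0,1\}$, with $d_i^\varepsilon d_j^\eta=d_{j-1}^\eta d_i^\varepsilon$ for $i<j$. It is \emph{locally finite} if each vertex belongs to finitely many cubes. We give $|K|$ the CW topology and $\vP(K)_x^y$ the compact-open topology. The space $\vN(K)_x^y$ of directed paths parametrized by length is the \emph{trace space}; it is homeomorphic to the quotient of $\vP(K)_x^y$ by reparametrizations (Section \ref{s:Paths}). We write $I=[0,1]$, $\N=\{1,2,\dots\}$, $Q=I^\N$ for the Hilbert cube, and $\ell^2$ for the separable Hilbert space.

Our model is built from the track objects of Fahrenberg, Johansen, Struth and Ziemia\'nski \cite{F1,F2}, to which we add the coordinates of the endpoints. An \emph{interval order} on a finite set is a relation of the form $p<q\Leftrightarrow b_p\leq a_q$, for some numbers $a_p<b_p$. These can always be taken to be non-negative integers.

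\begin{df}
A \emph{shape} is a finite set $P$ of \emph{actions}, equipped with
\begin{itemize}
\item an interval order $<$,
\item a relation $\dashrightarrow$ between incomparable actions, which is a strict linear order on every antichain,
\item points $s\leq e$ of $I^P$ such that $s_p<1$ and $e_p>0$ for all $p$, and such that $p<q$ implies $e_p=1$ and $s_q=0$.
\end{itemize}
Its \emph{length} is $\sum_p(e_p-s_p)$. A \emph{refinement} of $P$ is a shape obtained by enlarging $<$ and restricting $\dashrightarrow$ to the pairs that remain incomparable. A \emph{morphism} $P'\to P$ is an isomorphism of $P'$ with a refinement of $P$.
\end{df}

An automorphism of a shape fixes the minimal actions, since $\dashrightarrow$ orders them linearly, and by induction it is the identity. We may therefore identify isomorphic shapes, which gives a small category $\cS$.

Let $\square^P$ be the $\square$-set whose cubes are the functions $u:P\to\{0,*,1\}$ such that
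\begin{equation}\label{e:Cube}
p<q\quad\Longrightarrow\quad u(p)=1\ \text{ or }\ u(q)=0.
\end{equation}
The set $u^{-1}(*)$ is an antichain, and $d_i^\varepsilon$ changes the value at its $i$-th element to $\varepsilon$. Thus $|\square^P|$ is the set of points of $I^P$ satisfying (\ref{e:Cube}), and it contains $s$ and $e$. A refinement of $P$ determines a $\square$-subset of $\square^P$.

\begin{df}
A \emph{track} in $K$ from $x\in|K|$ to $y\in|K|$ is a shape $P$ with a $\square$-map $\tau:\square^P\to K$ such that $|\tau|(s)=x$ and $|\tau|(e)=y$. Tracks, with the morphisms of shapes that commute with the maps to $K$, form a category $\Tk(K)_x^y$.
\end{df}

A subscript $+$ will mean that paths or tracks of length $0$ are omitted. This changes nothing if $x\neq y$, and removes one isolated point if $x=y$. For a Hausdorff space $X$, let $kX$ denote $X$ with the topology generated by its compact subspaces. Our main result is the following.

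\begin{thm}\label{t:Paths}
For every $\square$-set $K$ and all $x,y\in|K|$ there is a bijection
\[
\Psi_K:\vP_+(K)_x^y\longrightarrow|\Tk_+(K)_x^y|\times\ell^2
\]
such that $\Psi_{K'}\circ\vP(f)=(|\Tk(f)|\times\mathrm{id})\circ\Psi_K$ for every $\square$-map $f:K\to K'$. It is a homeomorphism if $K$ is countable. For arbitrary $K$, it is a homeomorphism after applying $k$ to both sides.
\end{thm}

The description of trace spaces needs one more ingredient. An action is \emph{moving} if $s_p<e_p$. Suppose that $P$ has $m$ moving actions. We call $i\in\{1,\dots,m-1\}$ a \emph{cut} of $P$ if there are $i$ moving actions each of which precedes all the remaining $m-i$. Put $h_i(P)=0$ if $i$ is a cut, and $h_i(P)=1$ otherwise. The number $m$ is constant on each component of $|\Tk(K)_x^y|$, and we extend $h_i$ affinely over the simplices. Define, componentwise,
\begin{equation}\label{e:Y}
Y(K)_x^y=\{(\xi,\zeta^1,\dots,\zeta^{m-1}):\ \xi\in|\Tk(K)_x^y|,\ \zeta^i\in[0,h_i(\xi)]^\N\subseteq Q\},
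\end{equation}
as a subspace of the product; there are no $\zeta^i$ if $m\leq 1$. Tracks that meet at a vertex are concatenated by taking the ordinal sum of their shapes. For positive lengths we put $(\xi,\zeta)*(\xi',\zeta')=(\xi*\xi',\zeta,0,\zeta')$, and empty tracks act as units.

\begin{thm}\label{t:Traces}
For every $\square$-set $K$ and all $x,y\in|K|$ there is a homeomorphism
\[
k\vN(K)_x^y\cong Y(K)_x^y.
\]
These homeomorphisms commute with $\square$-maps and with concatenation at vertices. If $K$ is countable or locally finite, then $k\vN(K)_x^y=\vN(K)_x^y$.
\end{thm}

Now let $v,w$ be vertices. A track from $v$ to $w$ whose order is an ordinal sum of antichains is the same thing as a \emph{cube chain}: a sequence of cubes of positive dimension leading from $v$ to $w$, each beginning at the final vertex of the previous one. These tracks span the category $\Ch(K)_v^w$ of \cite{Z2}. An \emph{edge path} is a cube chain $(c_1,\dots,c_n)$ made of $1$-cubes, and its \emph{corners} are the pairs $(c_i,c_{i+1})$. A \emph{filling} of this corner is a pair $(c,j)\in K[2]\times\{1,2\}$ with $d^0_{3-j}(c)=c_i$ and $d^1_j(c)=c_{i+1}$.

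\begin{thm}\label{t:Chains}
Let $v,w$ be vertices of a locally finite $\square$-set $K$.
\begin{enumerate}
\item There are homeomorphisms, natural up to homotopy,
\[
\vP_+(K)_v^w\cong|\Ch_+(K)_v^w|\times\ell^2,\qquad \vN(K)_v^w\times Q\cong|\Ch(K)_v^w|\times Q.
\]
\item A component of $\vN(K)_v^w$ is a $Q$-manifold if and only if every edge path in it has a corner with exactly one filling. It is then homeomorphic to $W\times Q$, where $W$ is the corresponding component of $|\Ch(K)_v^w|$.
\item If no corner has two fillings, then each component $W$ of $|\Ch(K)_v^w|$ corresponds to a component of $\vN(K)_v^w$ that is a point if $W$ is a point, and is homeomorphic to $W\times Q$ otherwise.
\end{enumerate}
\end{thm}

By Chapman's theorem, recalled in Section \ref{s:Hilbert}, the trace space thus determines the \emph{simple} homotopy types of the components of $|\Ch(K)_v^w|$. Every finite homotopy type is known to occur as a component of a directed path space \cite{Z3}. This also has a counterpart up to homeomorphism.

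\begin{thm}\label{t:Realization}
Every compact $Q$-manifold is homeomorphic to $\vN(K)_0^1$ for a $\square$-subset $K$ of a standard cube. There are two such $\square$-subsets whose path spaces are homeomorphic and whose trace spaces are not.
\end{thm}

Finally, the restrictions in Theorems \ref{t:Paths} and \ref{t:Chains} cannot be removed.

\begin{thm}\label{t:Sharp}
\begin{enumerate}
\item No family of homeomorphisms $\vP_+(K)_v^w\cong|\Ch_+(K)_v^w|\times\ell^2$ is strictly natural, even for $\square$-subsets of the $2\times1$ grid.
\item For some countable $2$-dimensional $K$ and vertices $v\neq w$, the space $\vP(K)_v^w$ is not homeomorphic to $|\Ch(K)_v^w|\times\ell^2$.
\item For some uncountable $2$-dimensional $K$ and vertices $v\neq w$, the space $\vP(K)_v^w$ is not homeomorphic to $X\times\ell^2$ for any CW-complex $X$.
\end{enumerate}
\end{thm}

The idea of the proof is that the trace space is glued from Hilbert cubes and points, one for each track, and that every Hilbert cube is attached along a Z-set. The space $Y(K)$ is glued in the same pattern. Homeomorphisms between Z-sets extend, so the two spaces can be matched one piece at a time.

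\section{Directed paths}\label{s:Paths}

In this Section we separate the parametrization of a directed path from its trace. Every point of $|K|$ has a unique \emph{canonical presentation} $[c;z]$ with $c\in K[n]$ and $z\in(0,1)^n$; the cube $c$ is its \emph{support}. A path is \emph{directed} if it is a finite concatenation of paths $t\mapsto[c;\gamma(t)]$ with $\gamma$ non-decreasing in each coordinate. Such a $\gamma$ passes from one open face to another only finitely many times. Hence every directed path $\alpha:[0,L]\to|K|$, $L>0$, has a presentation
\begin{equation}\label{e:Fine}
\alpha(t)=[c_j;\gamma_j(t)]\quad\text{for }t\in[t_{j-1},t_j],\qquad 0=t_0<\dots<t_l=L,
\end{equation}
which is canonical on each open interval $(t_{j-1},t_j)$. In particular, a directed path of $K$ with image in $|K'|$, where $K'\subseteq K$, is a directed path of $K'$. The directed paths of $\square^P$ are the non-decreasing paths in $|\square^P|\subseteq I^P$.

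Define $\chi:|K|\to\R/\Z$ by $\chi[c;z]=\sum_i z_i$. For a directed path $\alpha$ starting at $x$, let $\lambda_\alpha$ be the real lift of $\chi\alpha-\chi(x)$ with $\lambda_\alpha(0)=0$. This function is non-decreasing, and its final value is the \emph{length} of $\alpha$. By homotopy lifting, $\lambda_\alpha$ depends continuously on $\alpha$. The lengths of paths from $x$ to $y$ lie in one coset of $\Z$. Thus $\vP(K)_x^y$ is the topological sum of its subspaces $\vP(K;L)_x^y$ of paths of length $L$.

A directed path $\alpha:[0,L]\to|K|$ is \emph{natural} if $\lambda_\alpha(t)=t$. Let $\vN(K;L)_x^y$ be the space of such paths from $x$ to $y$, with the compact-open topology, and let $\vN(K)_x^y=\coprod_L\vN(K;L)_x^y$. Let $\Lambda$ be the space of non-decreasing surjections $I\to I$. The next statement is a form of Raussen's naturalization \cite{R1}; see also \cite{G2,G3}. We prove it because the exact topology matters here.

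\begin{prp}\label{p:Nat}
For every $K$ and $L>0$, the map
\[
\vN(K;L)_x^y\times\Lambda\to\vP(K;L)_x^y,\qquad(\beta,\rho)\mapsto\beta\circ(L\rho),
\]
is a homeomorphism.
\end{prp}
\begin{proof}
The map is continuous because $[0,L]$ is compact. A directed path $\alpha$, and each of its pieces $\gamma_j$, is constant on the fibres of $\lambda_\alpha$. So $\alpha=\nat(\alpha)\circ\lambda_\alpha$ for a unique natural path $\nat(\alpha)$, and $\alpha\mapsto(\nat(\alpha),\lambda_\alpha/L)$ is the inverse map.

To see that $\nat$ is continuous, suppose that $\nat(\alpha)$ maps a compact set $C$ into an open set $U$. For some $\delta>0$ it also maps the closed $\delta$-neighbourhood $C'$ of $C$ into $U$. The conditions $\alpha'(\lambda_\alpha^{-1}C')\subseteq U$ and $\|\lambda_{\alpha'}-\lambda_\alpha\|<\delta$ define a neighbourhood of $\alpha$, and they imply $\nat(\alpha')(C)=\alpha'(\lambda_{\alpha'}^{-1}C)\subseteq U$.
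\end{proof}

\section{Hilbert cubes}\label{s:Hilbert}

In this Section we collect the tools from infinite-dimensional topology. A closed subset $A$ of a compact metric space $X$ is a \emph{Z-set} if there are maps $X\to X\setminus A$ arbitrarily close to the identity. A \emph{$Q$-manifold} is a separable metric space locally homeomorphic to open subsets of $Q$. As usual, AR and ANR stand for absolute (neighbourhood) retract. We use the following theorems.
\begin{itemize}
\item[(H1)] (Toru\'nczyk \cite{T}) Let $X$ be a compact ANR. Suppose that for every $\eta>0$ there are two maps $X\to X$ that are $\eta$-close to the identity and have disjoint images. Then $X$ is a $Q$-manifold. If moreover $X$ is an AR, then $X\cong Q$. In particular, $C\times Q\cong Q$ for every compact AR $C$.
\item[(H2)] (Anderson \cite{A}; see \cite{C2}) Every homeomorphism between Z-sets of $Q$ extends to a homeomorphism of $Q$.
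\item[(H3)] (see \cite{C2}) Every compact $Q$-manifold $X$ is homeomorphic to $X\times Q$, and to $|M|\times Q$ for some finite simplicial complex $M$.
\item[(H4)] (West \cite{W}, Chapman \cite{C1}) A map $f$ of finite connected CW-complexes is a simple homotopy equivalence if and only if $f\times\mathrm{id}_Q$ is homotopic to a homeomorphism.
\item[(H5)] (Dobrowolski--Toru\'nczyk \cite{DT}; see \cite[Theorem 1]{BC}) A closed convex subset of a separable Banach space that is not locally compact is homeomorphic to $\ell^2$.
\end{itemize}
For $0<\eta<1$, the sequence $(1-\eta)t+\eta t^n$ has no convergent subsequence in $\Lambda$, so $\Lambda$ is not locally compact. Since also $Q\cong\prod_n[0,2^{-n}]\subseteq\ell^2$, (H5) gives
\begin{equation}\label{e:Lambda}
\Lambda\cong\ell^2\cong Q\times\ell^2.
\end{equation}

\begin{lem}\label{l:Pinch}
Let $C$ be a compact ANR, let $h:C\to I^n$ be continuous, and put
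\[
Y=\{(\xi,\zeta^1,\dots,\zeta^n)\in C\times Q^n:\ \zeta^i_j\leq h_i(\xi)\text{ for all }i,j\}.
\]
The preimage in $Y$ of a Z-set of $C$ is a Z-set. If $h^{-1}(0)$ is a Z-set of $C$, then $Y$ is a $Q$-manifold; if in addition $C$ is an AR, then $Y\cong Q$.
\end{lem}
\begin{proof}
Replacing $\zeta^i_j$ by $\min(\zeta^i_j,h_i(\xi))$ defines a retraction $r:C\times Q^n\to Y$. Hence $Y$ is a compact ANR, and an AR if $C$ is one. If $g:C\to C$ is close to the identity, then so is $\tilde g(\xi,\zeta)=r(g(\xi),\zeta)$ on $Y$. This proves the first claim.

Now choose $g$ with image disjoint from $h^{-1}(0)$, and a large $j$. Modify $\tilde g$ in two ways: set all the coordinates $\zeta^1_j,\dots,\zeta^n_j$ to $0$, or set them to $h_1(g(\xi)),\dots,h_n(g(\xi))$. The resulting maps are close to the identity and have disjoint images, so (H1) applies.
\end{proof}

\section{Tracks}

In this Section we show that every natural path determines a unique track. The construction of the actions follows the progress functions of \cite[Sections 3--5]{Z2}, and the interval order is the one used to label paths in \cite{F1}.

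Let $P$ be a finite set, and let $\beta:[0,L]\to I^P$ be a non-decreasing path with $\beta_p(0)<1$ and $\beta_p(L)>0$ for all $p$. Each set $J_p=\{t:0<\beta_p(t)<1\}$ is a non-empty interval, open in $[0,L]$. Put $A_t=\{p:t\in J_p\}$ and
\[
p<_\beta q\quad\Longleftrightarrow\quad\text{for every $t$, either $\beta_p(t)=1$ or $\beta_q(t)=0$.}
\]
Equivalently, $J_p$ lies entirely before $J_q$, so $<_\beta$ is an interval order. Clearly $p<_\beta q$ implies $\beta_p(L)=1$ and $\beta_q(0)=0$. Finitely many pairwise intersecting intervals have a common point, so every antichain is contained in some $A_t$.

\begin{lem}\label{l:Visible}
Suppose that $u:P\to\{0,*,1\}$ satisfies (\ref{e:Cube}) for the order $<_\beta$. Then
\[
U_u=\{t:\ u(p)=\beta_p(t)\text{ for all }p\notin A_t\}
\]
is a non-empty interval.
\end{lem}
\begin{proof}
The set $U_u$ is the intersection of the non-empty initial segments $\{\beta_p<1\}$ with $u(p)\neq1$ and the non-empty final segments $\{\beta_q>0\}$ with $u(q)\neq0$. For such $p$ and $q$, condition (\ref{e:Cube}) excludes $p<_\beta q$, which means that the two segments meet. Apply this to the shortest segment of each kind.
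\end{proof}

For a shape $P$, let $R(P)$ be the finite poset of its refinements, with greatest element $P$. Let $N(P)=\vN(\square^P)_s^e$. Every $\beta\in N(P)$ determines a refinement $P_\beta$ with order $<_\beta$, and for $P'\in R(P)$ we have
\begin{equation}\label{e:Strata}
\beta\in N(P')\quad\Longleftrightarrow\quad P_\beta\leq P'.
\end{equation}
Put $N^\circ(P)=\{\beta:P_\beta=P\}$. Its complement $\partial N(P)$ is the union of the closed subspaces $N(P')$ for $P'<P$.

\begin{prp}\label{p:Lift}
For every $\alpha\in\vN(K)_x^y$ there is exactly one triple $(P,\tau,\beta)$ such that $(P,\tau)$ is a track from $x$ to $y$, $\beta\in N^\circ(P)$ and $\alpha=|\tau|\circ\beta$.
\end{prp}
\begin{proof}
A shape of length $0$ is an antichain with $s=e\in(0,1)^P$. So for paths of length $L=0$ the statement is the uniqueness of canonical presentations. Assume $L>0$.

\emph{Existence.} Take a presentation (\ref{e:Fine}). For $0<j<l$, the coordinates of $\gamma_j(t_j)$ lie in $(0,1]$, and those of $\gamma_{j+1}(t_j)$ lie in $[0,1)$. Deleting the ones from the former, or the zeros from the latter, gives the canonical presentation of $\alpha(t_j)$. Identify, in order, the surviving coordinate indices of $c_j$ with those of $c_{j+1}$. Let $P$ be the resulting set of equivalence classes of pairs $(j,i)$, where $1\leq i\leq\dim c_j$.

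A class $p$ has one member $(j,i_j)$ for each $j$ in an interval of integers. For these $j$, let $\beta_p$ be the $i_j$-th coordinate of $\gamma_j$ on $[t_{j-1},t_j]$. Put $\beta_p=0$ at earlier times and $\beta_p=1$ at later times. This defines a continuous non-decreasing path $\beta$ in $I^P$, parametrized by length, with all $J_p$ non-empty. By construction, $A_t$ indexes the coordinates of the canonical presentation of $\alpha(t)$, so it is linearly ordered. Moreover:
\begin{itemize}
\item[$(*)$] for $t'$ close to $t$ there is an order-preserving inclusion $A_t\subseteq A_{t'}$, and $\supp\alpha(t)$ is the face of $\supp\alpha(t')$ obtained by setting each coordinate $p\in A_{t'}\setminus A_t$ to $\beta_p(t)$.
\end{itemize}
Give $P$ the order $<_\beta$ and the points $s=\beta(0)$, $e=\beta(L)$. If $p\neq q$ are incomparable, their order in $A_t$ is constant on the interval $J_p\cap J_q$, by $(*)$. This defines $\dashrightarrow$, which is linear on antichains because each antichain lies in some $A_t$. Thus $P$ is a shape and $\beta\in N^\circ(P)$.

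For a cube $u$ of $\square^P$ and $t\in U_u$, let $\tau(u)$ be the face of $\supp\alpha(t)$ specified by $u|_{A_t}$. By $(*)$ it is locally constant in $t\in U_u$, so by Lemma \ref{l:Visible} it is well defined. If $u'$ is a face of $u$, then $U_u\subseteq U_{u'}$; hence $\tau$ is a $\square$-map. Taking $u=\supp\beta(t)$ gives $|\tau|(\beta(t))=\alpha(t)$.

\emph{Uniqueness.} Let $(P,\tau,\beta)$ and $(P',\tau',\beta')$ be two such triples. Both give the canonical presentation of $\alpha(t)$. Hence the $\dashrightarrow$-preserving bijection $\phi_t:A_t\to A'_t$ satisfies $\beta'_{\phi_t(p)}(t)=\beta_p(t)$. Fix $t$, and choose $\delta>0$ so that all these numbers lie in $(\delta,1-\delta)$. For $t'$ close to $t$ we have $A_t=\{p:\delta<\beta_p(t')<1-\delta\}$, and likewise for $A'_t$. So $\phi_{t'}$ maps $A_t$ onto $A'_t$ and restricts to $\phi_t$.

It follows that $\phi(p)=\phi_t(p)$ does not depend on $t\in J_p$. By symmetry, $\phi:P\to P'$ is a bijection and $J'_{\phi(p)}=J_p$. Hence $\beta'_{\phi(p)}=\beta_p$ everywhere, and $\phi$ is an isomorphism of shapes. The maps $\tau$ and $\tau'$ agree on every $\supp\beta(t)$. By Lemma \ref{l:Visible}, every cube of $\square^P$ is a face of one of these cubes, so $\tau=\tau'$.
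\end{proof}

\section{Paths of a given shape}

In this Section we identify the pairs $(N(P),\partial N(P))$. Call $P$ \emph{sequential} if its moving actions are linearly ordered by $<$. An action that is not moving is incomparable with all others. Hence, for sequential $P$, both $R(P)$ and $N(P)$ have a single element.

\begin{prp}\label{p:AR}
For every shape $P$ there is a non-decreasing retraction $r:I^P\to|\square^P|$. The space $N(P)$ is a compact AR.
\end{prp}
\begin{proof}
Put
\[
g_q(z)=z_q+\sum_{o>q}z_o-\sum_{o<q}(1-z_o),\qquad r_q(z)=\max(0,\min(1,g_q(z))).
\]
These functions are non-decreasing. For $p<q$ we have
\[
g_p(z)-g_q(z)=\sum_{o\geq p,\ o\not\geq q}z_o+\sum_{o<q,\ o\not<p}(1-z_o)\ \geq\ z_p+(1-z_p)=1.
\]
So $r_p(z)=1$ or $r_q(z)=0$, that is, $r(z)\in|\square^P|$. Let $z\in|\square^P|$. The first sum in $g_q(z)$ vanishes if $z_q<1$, and the second vanishes if $z_q>0$. Hence $r_q(z)=z_q$.

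The natural non-decreasing paths from $s$ to $e$ in $I^P$ form a closed convex set of $1$-Lipschitz maps, which is a compact AR. The map $\beta\mapsto\nat(r\circ\beta)$ retracts this set onto $N(P)$.
\end{proof}

\begin{thm}\label{t:Cell}
If $P$ is not sequential, then $N(P)\cong Q$ and $\partial N(P)$ is a Z-set in $N(P)$.
\end{thm}
\begin{proof}
\emph{Reduction.} Let $\hat P$ be the shape formed by the moving actions of $P$, with endpoints $0$ and $1$. Rescaling the coordinates gives an order isomorphism $\theta:I^{\hat P}\to\prod_p[s_p,e_p]$. It maps $|\square^{\hat P}|$ onto the part of $|\square^P|$ between $s$ and $e$, because $p<q$ implies $e_p=1$ and $s_q=0$. So $\beta\mapsto\nat(\theta\beta)$ is a homeomorphism $N(\hat P)\to N(P)$. Since $p<_{\theta\beta}q$ implies $p<_\beta q$, it maps $N^\circ(\hat P)$ into $N^\circ(P)$. Closed subsets of Z-sets are Z-sets, so we may assume $s=0$ and $e=1$.

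\emph{Pushing off the boundary.} Let $n=|P|$. Represent the order by integers $0\leq a_p<b_p\leq b$, and fix $0<\eta<1/2$. For $z\in|\square^P|$ put
\[
\sigma(z)=\frac1{4n}\sum_qz_q+\max\left\{\max_q\Big(a_q+\frac14\Big)\min\Big(1,\frac{z_q}\eta\Big),\ \ b\,\min_q\frac{z_q-1+\eta}\eta\right\}.
\]
This function is continuous and strictly increasing along natural paths, with $\sigma(0)=0$ and $\sigma(1)\geq b$. It satisfies
\begin{equation}\label{e:Sigma}
z_p\geq\eta\ \Rightarrow\ \sigma(z)\geq a_p+\tfrac14,\qquad z_p\leq1-\eta\ \Rightarrow\ \sigma(z)\leq b_p-\tfrac12.
\end{equation}
The first implication is clear. For the second, the last entry of the maximum is non-positive, and every $q$ with $z_q>0$ satisfies $p\not<q$, that is, $a_q\leq b_p-1$.

Choose continuous functions $\nu_p\leq\mu_p:\R\to I$ that equal $0$ up to $a_p$, equal $1$ from $b_p$ on, are strictly increasing in between, and satisfy $\nu_p(b_p-\frac12)\leq\eta$ and $\mu_p(a_p+\frac14)\geq1-\eta$. Define
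\[
f_p(z)=(1-z_p)\,\nu_p(\sigma(z))+z_p\,\mu_p(\sigma(z)).
\]
This function is non-decreasing. It equals $0$ if $\sigma(z)\leq a_p$, equals $1$ if $\sigma(z)\geq b_p$, and lies in $(0,1)$ otherwise. So $f=(f_p)$ maps $|\square^P|$ to itself and fixes $0$ and $1$. Further,
\[
f_p(z)-z_p=(1-z_p)\,\nu_p(\sigma(z))-z_p\,(1-\mu_p(\sigma(z))),
\]
and both products lie in $[0,\eta]$ by (\ref{e:Sigma}). Hence $|f_p(z)-z_p|\leq\eta$.

For $\beta\in N(P)$ let $F(\beta)=\nat(f\beta)$. We have $|\lambda_{f\beta}(t)-t|\leq n\eta$, and natural paths are $1$-Lipschitz. So $F$ is $(n+1)\eta$-close to the identity in the supremum metric. If $p$ and $q$ are incomparable, then $\sigma\beta$ passes through $(a_p,b_p)\cap(a_q,b_q)$, and at that time both $f_p\beta$ and $f_q\beta$ lie in $(0,1)$. Thus $F(\beta)\in N^\circ(P)$, and $\partial N(P)$ is a Z-set.

\emph{Disjoint approximations.} Call a path \emph{strict} if each coordinate is strictly increasing while it lies in $(0,1)$. All the paths $f\beta$ are strict, and hence so are all $F(\beta)$.

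Choose incomparable actions $p\neq q$. Let $\psi\in\Lambda$ be $\eta$-close to the identity, locally constant on a dense open set, and such that $\psi((0,1))\subseteq(0,1)$. A concatenation of small copies of the Cantor function will do. Replacing the coordinate $f_p$ by $\psi f_p$ gives another non-decreasing self-map $f'$ of $|\square^P|$ that fixes $0$ and $1$. The map $F'(\beta)=\nat(f'\beta)$ is $2(n+1)\eta$-close to the identity.

While $\sigma\beta$ crosses $(a_p,b_p)\cap(a_q,b_q)$, there is a time interval on which $f'_p\beta$ is a constant in $(0,1)$ and $f'_q\beta$ strictly increases. Therefore $F'(\beta)$ is never strict. The images of $F$ and $F'$ are disjoint, and (H1) with Proposition \ref{p:AR} gives $N(P)\cong Q$.
\end{proof}

\section{Track decomposition}

In this Section we glue the spaces $N(P)$ together and prove Theorems \ref{t:Paths} and \ref{t:Traces}. The \emph{degree} of a shape is the number of its actions plus the number of its incomparable pairs. Every non-identity morphism raises the degree.

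\begin{df}
Let $F$ be a functor from $\cS$ to compact metrizable spaces. Let $\partial F(P)$ be the union of the images of $F(P')$ over the proper refinements $P'$ of $P$, and let $F^\circ(P)=F(P)\setminus\partial F(P)$. We call $F$ \emph{cellular} if $\coprod_{P'\in R(P)}F^\circ(P')\to F(P)$ is a bijection for every $P$. We put
\[
F[K]_x^y=\colim_{(P,\tau)\in\Tk(K)_x^y}F(P).
\]
\end{df}

The functor $N$ is cellular by (\ref{e:Strata}). So is $B(P)=|R(P)|$, which is a cone with apex $P$ and base $\partial B(P)$: a point lies in $B^\circ(P')$ exactly when $P'$ is the greatest vertex of the open simplex containing it. Formula (\ref{e:Y}), with $B(P)$ in place of $|\Tk(K)_x^y|$, defines a cellular functor $Y$, and $\partial Y(P)$ is the preimage of $\partial B(P)$. If $F$ is cellular, then so is $F\times Q$, and $(F\times Q)[K]=F[K]\times Q$ because $Q$ is compact.

\begin{lem}\label{l:Finite}
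If $K$ is locally finite, there are finitely many tracks from $x$ to $y$ of each length.
\end{lem}
\begin{proof}
The positive numbers $s_p$ are the canonical coordinates of $x$, and the numbers $e_p<1$ are those of $y$. Every action with $s_p=0$ and $e_p=1$ contributes $1$ to the length. Hence finitely many shapes occur. Each $\square^P$ is finite, and is connected by Proposition \ref{p:AR}. Since $\tau$ is prescribed on $\supp(s)$, local finiteness leaves finitely many choices for $\tau$.
\end{proof}

\begin{prp}\label{p:Colim}
There are natural homeomorphisms
\[
B[K]_x^y\cong|\Tk(K)_x^y|,\qquad Y[K]_x^y\cong Y(K)_x^y,\qquad N[K]_x^y\cong k\vN(K)_x^y.
\]
\end{prp}
\begin{proof}
Every point of $F[K]$ is represented in some $F^\circ(P)$. So it suffices to check in each case that the sum of the $F^\circ(P)$ over all tracks maps bijectively to the right-hand side, and that the sum of the $F(P)$ maps to it by a quotient map.

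The slice of $\Tk(K)_x^y$ over $(P,\tau)$ is $R(P)$. Hence the non-degenerate simplices with last vertex $(P,\tau)$ correspond to the simplices of $B(P)$ containing $P$. This proves both properties for $B$. They follow for $Y$, because quotient maps are preserved by products with $Q$ and by restriction over a closed subset.

For $N$, bijectivity is Proposition \ref{p:Lift}. If $K$ is locally finite, Lemma \ref{l:Finite} shows that the Hausdorff space $\vN(K;L)_x^y$ is the image of a finite sum of compact spaces $N(P)$. It is therefore compact and has the quotient topology. For general $K$, the union of the images of a compact family of paths is compact, so it lies in the realization of a finite $\square$-subset. Hence the topology of $k\vN(K)_x^y$ is generated by the compact subspaces $\vN(K';L)_x^y$ with $K'\subseteq K$ finite, and the claim follows from the finite case.
\end{proof}

\begin{prp}\label{p:Countable}
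If $K$ is countable or locally finite, then $k\vN(K)_x^y=\vN(K)_x^y$.
\end{prp}
\begin{proof}
In the locally finite case we have just seen that each $\vN(K;L)_x^y$ is compact. Let $K$ be countable, let $O$ be open in $k\vN(K;L)_x^y$, and let $\alpha\in O$. Write $K$ as the union of finite $\square$-subsets $K_1\subseteq K_2\subseteq\cdots$, with $\alpha$ lying in $|K_1|$. Put $T_j=[0,L]\times|K_j|$; these spaces are compact and metrizable.

Call a subset of $[0,L]\times|K|$ \emph{good} if every element of $\vN(K;L)_x^y$ whose graph it contains belongs to $O$. The graph $C_0$ of $\alpha$ is good. Suppose that $C_{j-1}\subseteq T_j$ is compact and good. For each $n$, consider the paths in $\vN(K_j;L)_x^y\setminus O$ whose graphs lie in the closed $1/n$-neighbourhood of $C_{j-1}$ in $T_j$. These form a decreasing sequence of compact sets with empty intersection, so one of them is empty. Hence $C_{j-1}$ has a good compact neighbourhood $C_j$ in $T_j$.

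The increasing union $V=\bigcup_j\operatorname{int}_{T_j}C_j$ meets each $T_i$ in an open set, so it is open. It is good, because a graph in $V$ is compact and lies in some $T_i$, hence in some $C_j$. The paths with graph in $V$ thus form a compact-open neighbourhood of $\alpha$ contained in $O$.
\end{proof}

\begin{lem}\label{l:Extend}
Let $F$ and $G$ be cellular, and let $P$ be a shape. Suppose that homeomorphisms $\Phi_{P'}:F(P')\to G(P')$ are given for all shapes of smaller degree and commute with the morphisms between them. Suppose that $F(P)\cong Q\cong G(P)$ and that $\partial F(P)$, $\partial G(P)$ are Z-sets. Then there is a homeomorphism $\Phi_P:F(P)\to G(P)$ that commutes with all morphisms to $P$.
\end{lem}
\begin{proof}
By naturality, $\Phi_{P'}$ maps $\partial F(P')$ onto $\partial G(P')$, hence $F^\circ(P')$ onto $G^\circ(P')$. These restrictions, for $P'<P$, define a bijection $\partial F(P)\to\partial G(P)$. By cellularity the maps $F(P')\to F(P)$ are injective, hence closed embeddings. By naturality our bijection agrees with $\Phi_{P'}$ on all of $F(P')$. It is therefore continuous, and a homeomorphism by compactness. Now apply (H2).
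\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Paths}}]
Both $N(P)$ and $B(P)$ are compact ARs. Their boundaries are Z-sets, by Theorem \ref{t:Cell} and because the base of a cone is a Z-set. By (H1), Lemma \ref{l:Extend} applies to $N\times Q$ and $B\times Q$ at every shape. Induction on the degree shows that these two functors are isomorphic. By Proposition \ref{p:Colim} we obtain a natural, length-preserving homeomorphism
\begin{equation}\label{e:Stable}
k\vN(K)_x^y\times Q\cong|\Tk(K)_x^y|\times Q.
\end{equation}
Fix the homeomorphisms (\ref{e:Lambda}) once and for all. For countable or locally finite $K$, Propositions \ref{p:Nat} and \ref{p:Countable} give natural homeomorphisms
\[
\vP_+(K)_x^y\cong\vN_+(K)_x^y\times Q\times\ell^2\cong|\Tk_+(K)_x^y|\times Q\times\ell^2\cong|\Tk_+(K)_x^y|\times\ell^2.
\]
For arbitrary $K$, the same bijections become homeomorphisms after applying $k$, since $k(X\times X')=k(kX\times X')$.
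\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Traces}}]
The ordinal sum $P*P'$ is a shape whenever $e=1$ on $P$ and $s=0$ on $P'$. In this case $\square^{P*P'}$ is the wedge of $\square^P$ and $\square^{P'}$, and $R(P*P')=R(P)\times R(P')$. If $P$ and $P'$ are non-empty, the cuts of $P*P'$ are the cuts of $P$, the number $|P|$, and the cuts of $P'$ shifted by $|P|$. So concatenation gives natural and associative homeomorphisms
\[
N(P)\times N(P')\cong N(P*P'),\qquad Y(P)\times Y(P')\cong Y(P*P').
\]
We construct, by induction on the degree, an isomorphism $\Phi:N\to Y$ with $\Phi_{P*P'}=\Phi_P\times\Phi_{P'}$. A non-empty shape is, in a unique way, an ordinal sum $P_1*\dots*P_l$ of non-empty indecomposable shapes. There are three cases.

If $l>1$, put $\Phi_P=\prod_j\Phi_{P_j}$. Every refinement of $P$ is a sum of refinements of the $P_j$, so naturality follows from the inductive hypothesis.

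If $P$ is empty, or indecomposable and sequential, then $N(P)$ and $Y(P)$ are points and $P$ has no proper refinement.

In the remaining case $P$ is not sequential, so $h_i(P)=1$ for some $i$. The common zeros of the $h_i$ then lie in the Z-set $\partial B(P)$. By Lemma \ref{l:Pinch}, $Y(P)\cong Q$ and $\partial Y(P)$ is a Z-set. Theorem \ref{t:Cell} and Lemma \ref{l:Extend} now provide $\Phi_P$.

The theorem follows from Propositions \ref{p:Colim} and \ref{p:Countable}.
\end{proof}

\section{Cube chains}

In this Section we compare tracks with cube chains and prove Theorem \ref{t:Chains}. The endpoints are vertices $v,w$, so all shapes have $s=0$ and $e=1$. Call a shape \emph{layered} if it is an ordinal sum of antichains; its order is then an ordered partition of its actions. The layered refinements of $P$ are exactly the cube chains from $0$ to $1$ in $\square^P$. Hence morphisms of layered shapes are the endpoint-preserving maps of wedges of cubes, as in \cite{Z2}.

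For $z\in\R^P$, let $\omega(z)$ be the partition of $P$ into the level sets of $z$, in increasing order.

\begin{lem}\label{l:Braid}
Let $D$ be a poset of ordered partitions of a finite set $P$, closed under refinement. Then $|D|$ is weakly equivalent to $\omega^{-1}(D)\subseteq\R^P$.
\end{lem}
\begin{proof}
Give $D$ the topology whose open sets are the down-sets. The preimage of the down-set of $(A_1,\dots,A_l)$ is defined by the inequalities $z_p<z_q$ for $p\in A_i$, $q\in A_j$, $i<j$. It is open, convex and non-empty. By McCord's theorems \cite{M}, a continuous map to $D$ with contractible preimages of principal down-sets is a weak equivalence, and $D$ is weakly equivalent to $|D|$.
\end{proof}

\begin{prp}\label{p:Simple}
For every $K$, the inclusion $|\Ch(K)_v^w|\subseteq|\Tk(K)_v^w|$ is a homotopy equivalence. If $K$ is locally finite, it is a simple homotopy equivalence of finite complexes on each component.
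\end{prp}
\begin{proof}
Let $H(P)\subseteq B(P)$ be the nerve of the poset of layered refinements of $P$. By Lemma \ref{l:Braid} it is equivalent to the convex set $\{z:z_p<z_q\text{ whenever }p<q\}$, so it is contractible. Put $A(P)=H(P)\cup\partial B(P)$.

Let $\cC$ be either $\Tk(K)_v^w$ or the poset of proper refinements of a shape. Let $\cC'$ be its full subcategory of layered objects. For an object of shape $P$, the non-degenerate simplices outside $|\cC'|$ that end at this object correspond to the simplices of $B(P)$ outside $A(P)$. So $|\cC|$ is obtained from $|\cC'|$ by attaching, in order of degree, one copy of $B(P)$ for each object, along a cellular map defined on $A(P)$. If all these $A(P)$ are contractible, then $|\cC'|\subseteq|\cC|$ is a homotopy equivalence.

We show by induction on the degree that every $A(P)$ is contractible. By the previous paragraph, applied to the proper refinements of $P$, the inclusion $H(P)\cap\partial B(P)\subseteq\partial B(P)$ is a homotopy equivalence. Hence so is $H(P)\subseteq A(P)$. This proves the first claim.

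If $K$ is locally finite, the components are finite by Lemma \ref{l:Finite}. The pair $(B(P),A(P))$ represents $0$ in the trivial group $\mathrm{Wh}(A(P))$. Attaching along a cellular map induces a homomorphism of Whitehead groups \cite[\S6]{Co}. So each of the finitely many attachments is a simple homotopy equivalence.
\end{proof}

In particular, Theorem \ref{t:Paths} implies the descriptions of the homotopy type given in \cite{Z1,Z2}.

Let $\bc=(c_1,\dots,c_n)$ be an edge path. It is the target of no non-identity morphism. So its open star in $|\Tk(K)_v^w|$ is an open cone on $|U_\bc|$, where $U_\bc$ is the poset of non-identity morphisms with source $\bc$. Explicitly, $U_\bc$ consists of the shapes $P$ on $\{1,\dots,n\}$ whose order is properly contained in the usual one, together with maps $\tau:\square^P\to K$ extending $\bc$. Let $E_i$ be the set of fillings of $(c_i,c_{i+1})$.

\begin{lem}\label{l:Link}
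The space $|U_\bc|$ is homotopy equivalent to the join of the discrete sets $E_1,\dots,E_{n-1}$.
\end{lem}
\begin{proof}
For $(P,\tau)\in U_\bc$, let $S\neq\emptyset$ be the set of those $i$ for which $i$ and $i+1$ are incomparable. Let $P^\flat$ be the refinement in which these are the only incomparable pairs and all other pairs have their usual order. This is an interval order: take $a_i=2i$, with $b_i=2i+3$ for $i\in S$ and $b_i=2i+2$ otherwise. Restriction to $P^\flat$ is an idempotent order-preserving self-map of $U_\bc$ lying below the identity. So $|U_\bc|$ is homotopy equivalent to the nerve of its image.

Let $u$ be a cube of $\square^{P^\flat}$ outside the edge path. There are integers $i<j$ with $u(i)\neq1$ and $u(j)\neq0$. By (\ref{e:Cube}) we have $j=i+1$ and $i\in S$, and $u$ equals $1$ before $i$ and $0$ after $i+1$. Hence $\square^{P^\flat}$ is obtained from the edge path by attaching one square along the $i$-th corner for each $i\in S$, with no further identifications. Choosing $\dashrightarrow$ and $\tau$ therefore amounts to choosing an element of $E_i$ for each $i\in S$. So the image is the face poset of the join.
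\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Chains}}]
(1) By Proposition \ref{p:Simple} and (H4), the natural inclusion $|\Ch(K)_v^w|\times Q\subseteq|\Tk(K)_v^w|\times Q$ is homotopic to a homeomorphism. Combine this with (\ref{e:Stable}), (\ref{e:Lambda}) and Propositions \ref{p:Nat} and \ref{p:Countable}.

(2) By Theorem \ref{t:Traces}, a component of $\vN(K)_v^w$ is homeomorphic to the part $Y_C$ of $Y(K)_v^w$ lying over a component $C$ of $|\Tk(K)_v^w|$. The common zeros of the $h_i$ on $C$ are the finitely many vertices that are edge paths.

Suppose that each of these edge paths $\bc$ has some $|E_i|=1$. By Lemma \ref{l:Link}, $|U_\bc|$ is contractible, so it is a retract of its cone. Retracting small conical neighbourhoods onto their bases shows that the edge paths form a Z-set in $C$. By Lemma \ref{l:Pinch}, $Y_C$ is a $Q$-manifold. By (H3) and (1), $Y_C\cong Y_C\times Q\cong W\times Q$.

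Suppose instead that some $\bc$ in $C$ has $|E_i|\neq1$ for all $i$. Then the join of the $E_i$ has non-zero reduced homology (in degree $-1$ if it is empty). The fibre of $Y_C\to C$ over $\bc$ is a point, and contracting the coordinates $\zeta^i$ gives
\[
H_*(Y_C,Y_C\setminus\{\bc\})\cong H_*(C,C\setminus\{\bc\})\cong\tilde H_{*-1}(|U_\bc|)\neq0.
\]
On the other hand, by (H2) the complement of a point in $Q$ is homeomorphic to the convex set $Q\setminus\{0\}$. So the local homology of a $Q$-manifold vanishes, and $Y_C$ is not a $Q$-manifold.

(3) If some edge path $\bc$ in $C$ has no filled corner, then $U_\bc$ is empty, and $C$, $W$ and $Y_C$ are points. Otherwise (2) applies, and $W$ is not a point, since it contains an edge path and a cube chain with a square.
\end{proof}

\begin{rem}
Statement (3) covers the setting of \cite{Z1}. There the length covering of $K$ is proper, so a square in it is determined by its extreme vertices, and it is non-self-linked, so $d^0_1(c)\neq d^0_2(c)$ for its squares $c$. Together these exclude two fillings of one corner. The second property is stated in \cite{Z1} as a consequence of the first, but it has to be assumed. Indeed, the $\square$-set with one cube in each dimension has a proper length covering, and each of its corners has two fillings.
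\end{rem}

\section{Examples}

In this Section we prove the two remaining theorems. The device of placing a cubical cone over a simplicial complex at the initial vertex comes from \cite{Z3}.

\begin{proof}[\textbf{Proof of \ref{t:Realization}}]
By (H3), the given manifold is $|M|\times Q$ for a simplicial complex $M$ with vertices $1,\dots,n$. Replacing $M$ by a triangulation of $|M|\times I$, we may assume that it has no isolated vertex. Let $K\subseteq\square^n$ consist of the cubes $u:\{1,\dots,n\}\to\{0,*,1\}$ that take the value $1$ or satisfy $u^{-1}(*)\in M\cup\{\emptyset\}$. Then $\Ch(K)_0^1$ is the poset of ordered partitions $(A_1,\dots,A_l)$ of $\{1,\dots,n\}$ with $A_1\in M$.

The first block defines an order-preserving surjection $\pi$ onto the face poset of $M$. For a simplex $S$, Lemma \ref{l:Braid} shows that $\{\bc:\pi(\bc)\subseteq S\}$ is equivalent to the set of $z\in\R^n$ whose minimum is attained only at indices in $S$. This set is star-shaped about minus the indicator function of $S$. By Barmak's theorem \cite[Theorem 1.2]{B}, a map of finite posets with contractible preimages of principal down-sets induces a simple homotopy equivalence. So $|\Ch(K)_0^1|\times Q\cong|M|\times Q$ by (H4).

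Since $\pi$ is surjective and induces a bijection on components, no component of $|\Ch(K)_0^1|$ is a point. A corner in $\square^n$ has at most one filling. Theorem \ref{t:Chains} gives
\[
\vN(K)_0^1\cong|M|\times Q,\qquad\vP(K)_0^1\cong|M|\times\ell^2.
\]

Now take for $|M|$ the lens spaces $L(7,1)$ and $L(7,2)$. They are homotopy equivalent but not simple homotopy equivalent \cite[\S\S29--30]{Co}. Their products with $Q$ are not homeomorphic, by (H4). Their products with $\ell^2$ are homeomorphic, because homotopy equivalent connected $\ell^2$-manifolds are homeomorphic \cite{HS}.
\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Sharp}}]
(1) Let $|K|=[0,2]\times[0,1]$, $v=(0,0)$ and $w=(2,1)$. Let $K'\subseteq K$ be the edge path through $(1,0)$ and $(1,1)$. The space $|\Ch(K)_v^w|$ is an arc with midpoint $|\Ch(K')_v^w|$. So a natural homeomorphism would make $\vP(K)_v^w\setminus\vP(K')_v^w$ disconnected. But this set is star-shaped about the path $t\mapsto(2t,t)$: a convex combination that involves this path is strictly increasing in both coordinates, so it does not lie in $|K'|$.

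(2) Start with a path $\bc=(c_1,c_2,c_3)$ of three edges from $v$ to $w$. Attach new squares $S_i$, $i\in\N$, along its first corner, and new squares $S'_j$, $j\in\N$, along its second corner. For a space $X$, let $X^\bullet$ be the subspace of points without a countable neighbourhood base. Then $(X\times\ell^2)^\bullet=X^\bullet\times\ell^2$.

The complex $|\Ch(K)_v^w|$ is a wedge of infinitely many arcs at $\bc$. Hence $|\Ch(K)_v^w|^\bullet=\{\bc\}$ and $|\Ch(K)_v^w|^{\bullet\bullet}=\emptyset$. On the other hand, each $S_i\cup S'_j$ is a track, and every cube chain maps to infinitely many of these tracks. So every point of $|\Ch(K)_v^w|$ lies in infinitely many closed cells of $|\Tk(K)_v^w|$. Such a point of a CW-complex has no countable neighbourhood base, since a convergent sequence meets only finitely many open cells. Therefore $|\Tk(K)_v^w|^\bullet\supseteq|\Ch(K)_v^w|$, and $\bc\in|\Tk(K)_v^w|^{\bullet\bullet}$. The claim now follows from Theorem \ref{t:Paths}.

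(3) We adapt Dowker's example \cite{D}. A space is \emph{countably tight} if every point in the closure of a set lies in the closure of a countable subset of it. CW-complexes are sequential, hence countably tight. If $X$ is countably tight, then so is $X\times\ell^2$: for $(\xi,z)\in\overline D$, apply the property to the projections to $X$ of the parts of $D$ lying over the balls of radius $1/n$ about $z$. It thus suffices to find $K$ such that $\vN(K)_v^w$, which embeds in $\vP(K)_v^w$, is not countably tight.

Start with a path $\bc$ of four edges. Attach squares $S_j$, $j\in\N$, along its first corner, and squares $S'_\phi$, $\phi\in\N^\N$, along its third corner. In a square, let $\gamma_0$ be the natural path along the attaching corner, let $\gamma_1$ be the natural diagonal, and put $\gamma_r=(1-r)\gamma_0+r\gamma_1$. Let $\alpha_{j,\phi}$ follow $\gamma_{1/\phi(j)}$ first in $S_j$ and then in $S'_\phi$. Let $D$ be the set of all these paths.

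Concatenation is continuous. So for every neighbourhood of $\bc$ there are $\delta_j,\delta'_\phi>0$ such that it contains $\alpha_{j,\phi}$ whenever $1/\phi(j)<\min(\delta_j,\delta'_\phi)$. Choose $\phi$ with $\phi(j)>\max(j,1/\delta_j)$ for all $j$, and then choose $j>1/\delta'_\phi$. This shows that $\bc\in\overline D$.

A countable subset of $D$ lies in $\vN(K')_v^w$ for a countable $K'\subseteq K$ containing $\bc$. Only finitely many of its elements lie in any finite $\square$-subset. By Proposition \ref{p:Countable} it is closed in $\vN(K')_v^w$, so its closure does not contain $\bc$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} R. D. Anderson, \emph{On topological infinite deficiency}, Michigan Math. J. 14 (1967), 365--383.
\bibitem{BC} T. Banakh, R. Cauty, \emph{Topological classification of closed convex sets in Fr\'echet spaces}, Studia Math. 205 (2011), 1--11.
\bibitem{B} J. A. Barmak, \emph{On Quillen's Theorem A for posets}, J. Combin. Theory Ser. A 118 (2011), 2445--2453.
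\bibitem{C1} T. A. Chapman, \emph{Topological invariance of Whitehead torsion}, Amer. J. Math. 96 (1974), 488--497.
\bibitem{C2} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conf. Ser. in Math. 28, Amer. Math. Soc., 1976.
\bibitem{Co} M. M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Math. 10, Springer, 1973.
\bibitem{DT} T. Dobrowolski, H. Toru\'nczyk, \emph{Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. 12 (1981), 229--235.
\bibitem{D} C. H. Dowker, \emph{Topology of metric complexes}, Amer. J. Math. 74 (1952), 555--577.
\bibitem{F1} U. Fahrenberg, C. Johansen, G. Struth, K. Ziemia\'nski, \emph{Languages of higher-dimensional automata}, Math. Structures Comput. Sci. 31 (2021), 575--613.
\bibitem{F2} U. Fahrenberg, C. Johansen, G. Struth, K. Ziemia\'nski, \emph{Kleene theorem for higher-dimensional automata}, arXiv:2202.03791.
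\bibitem{G1} P. Gaucher, \emph{Towards a theory of natural directed paths}, Compositionality 7, no. 6; arXiv:2306.02792.
\bibitem{G2} P. Gaucher, \emph{Directed paths and Moore flows}, arXiv:2604.11347.
\bibitem{G3} P. Gaucher, \emph{Saturated directed spaces and generalized clocks}, arXiv:2609.35353.
\bibitem{HS} D. W. Henderson, R. Schori, \emph{Topological classification of infinite dimensional manifolds by homotopy type}, Bull. Amer. Math. Soc. 76 (1970), 121--124.
\bibitem{M} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.
\bibitem{R1} M. Raussen, \emph{Trace spaces in a pre-cubical complex}, Topology Appl. 156 (2009), 1718--1728.
\bibitem{R2} M. Raussen, \emph{Strictifying and taming directed paths in Higher Dimensional Automata}, arXiv:2006.05797.
\bibitem{T} H. Toru\'nczyk, \emph{On CE-images of the Hilbert cube and characterization of $Q$-manifolds}, Fund. Math. 106 (1980), 31--40.
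\bibitem{W} J. E. West, \emph{Mapping cylinders of Hilbert cube factors}, General Topology Appl. 1 (1971), 111--125.
\bibitem{Z1} K. Ziemia\'nski, \emph{Spaces of directed paths on pre-cubical sets}, Appl. Algebra Engrg. Comm. Comput. 28 (2017), 497--525; arXiv:1605.08305.
\bibitem{Z2} K. Ziemia\'nski, \emph{Spaces of directed paths on pre-cubical sets II}, J. Appl. Comput. Topol. 4 (2020), 45--78.
\bibitem{Z3} K. Ziemia\'nski, \emph{On execution spaces of PV-programs}, Theoret. Comput. Sci. 619 (2016), 87--98.
\end{thebibliography}

\end{document}
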